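\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\title{Complete Stability Diagram and Threshold of Transverse Amplitude Modulation in Parametric Surface Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The linear stability of standing rolls in a two dimensional model of parametric surface waves is determined against all perturbations, without mode truncation, in the limit of weak damping. The stable region is proved to be given by four explicit inequalities: the zig-zag, Eckhaus and transverse amplitude modulation (TAM) conditions, and a cross-roll condition. It closes where the zig-zag and TAM boundaries meet, at a reduced driving amplitude $\varepsilon_c=\sqrt{1+9\gamma_n^2}/(1-9\gamma_n^2)-1$, where $\gamma_n$ is the nonlinear damping coefficient. For $\gamma_n\ge 1/3$ it does not close. The threshold and the modulation wavelength are consistent with published numerical solutions. The same two instabilities are shown to bound the stable range of square patterns for a class of nonlocal nonlinearities.
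\end{abstract}

\maketitle

Faraday waves are the standing waves that appear on the surface of a fluid when its container is vibrated vertically. In large containers of a fluid of low viscosity they remain ordered only in a narrow range of the reduced driving amplitude $\varepsilon$. The pattern then develops a transverse amplitude modulation (TAM), and eventually becomes chaotic. We determine here which roll patterns are linearly stable in the order parameter model of Zhang and Vi\~nals \cite{zv}, and we obtain in closed form the value of $\varepsilon$ at which the last of them is lost. Our analysis concerns a laterally unbounded system in the limit of weak damping.

The region of stable periodic states in the plane of wavenumber and control parameter is a basic tool in the study of pattern formation \cite{busse,ch}. Its boundary is usually assembled from separate calculations, one for each type of perturbation. Such calculations bound the region from outside, but they cannot show that any state is stable. For that purpose all Bloch wavevectors must be examined, as Mielke did for the Swift-Hohenberg equation near onset \cite{mielke}. We follow his strategy of reducing the Bloch problem to the critical modes. The present problem differs in that it is not self-adjoint, and in that modes far from the critical circle are only weakly damped.

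The TAM and the ensuing disorder have been documented in several experiments \cite{ez,trg,daudet,kg}. Ezerskii et al. \cite{ez} described the modulation with a one dimensional equation, and Milner \cite{milner} found it in coupled amplitude equations for square patterns. Zhang and Vi\~nals \cite{zv} computed the Eckhaus, zig-zag and TAM boundaries of rolls in a one-mode approximation. They showed that nonlinear damping is needed for a finite threshold, and they attributed the threshold to the crossing of the Eckhaus and TAM boundaries. Standing wave equations were later derived from the fluid equations \cite{zv97,cv}, but these are of gradient form and describe only the vicinity of onset. Sideband instabilities have been analyzed in one dimension \cite{riecke,dc,bm}. Vega et al. \cite{vrv} coupled a model of the present type to a mean flow, which shifts the Eckhaus and TAM boundaries and adds an oscillatory instability. Very recently, oblique and cross-roll instabilities of Faraday stripes have been found numerically in a driven condensate \cite{manna}. To our knowledge, none of these studies gives sufficient conditions for stability in two dimensions, or a closed expression for the threshold.

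We give conditions that are both necessary and sufficient as the damping tends to zero. One of them, a cross-roll condition, is absent from the diagram of Ref.~\cite{zv}. The crossings of the Eckhaus and TAM boundaries turn out to lie outside the stable region, and the threshold is set by the zig-zag and TAM instabilities instead. The estimates are uniform in the nonlinear damping coefficient, so they cover the physical case in which it is as small as the linear one. For square patterns we obtain an upper bound only. All results concern linear stability, and we do not address the chaotic state.

The model is \cite{zv}
\be
\label{model}
\partial_t\psi=-\gamma\psi+if\psi^*-iH\psi+(i-\gamma_n)|\psi|^2\psi,
\qquad H=-\tfrac34(1+\nabla^2).
\ee
Here $\psi(x,y,t)$ is the complex wave amplitude, $f=\gamma(1+\varepsilon)$ is the driving amplitude, and $\gamma$ and $\gamma_n$ are the linear and nonlinear damping coefficients. We take $0<\gamma_n\le1$, and set $g=\gamma\gamma_n$ and $\eta=\gamma_n^2$. Constants implied by the symbol $O$ do not depend on $\gamma$ or $\gamma_n$.

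A roll is a stationary solution $\psi=e^{i\theta}\Psi(x)$, with $\Psi=\alpha\cos qx+\phi$, where $\alpha>0$ and $\phi$ contains the harmonics $\cos3qx,\cos5qx,\dots$. We label it by its scaled intensity and detuning,
\be
N=\frac{3\alpha^2}{4g},\qquad \omega=\frac{3(q^2-1)}{4g},\qquad \rho=\max(N,|\omega|),
\ee
and assume throughout that $\gamma$ and $g\rho$ are small. The $\cos qx$ component of Eq.~(\ref{model}) determines $\mu=ife^{-2i\theta}$ in terms of $\phi$. The other components read $iH\phi=-\gamma\phi+\mu\phi^*+(i-\gamma_n)\Pi(|\Psi|^2\Psi)$, where $\Pi$ projects on the higher harmonics. Since $H\ge5$ on these, this equation defines a contraction of the ball $\|\phi\|\le\alpha$, the norm being the sum of the moduli of the Fourier coefficients. There is thus one roll for each $(N,\omega)$, depending continuously on them, with $\phi=O(\alpha^3)$ and
\be
\label{mu}
\mu=\gamma(1+\eta N)+ig(\omega-N)+O(\alpha^4).
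\ee
Its driving amplitude follows from $f=|\mu|$:
\be
\label{eps}
\varepsilon(2+\varepsilon)=\eta\left[F+O\big((\gamma+g\rho)N^2\big)\right],
\qquad F=2N+\eta N^2+(\omega-N)^2 .
\ee

We call a roll stable if, for every Bloch wavevector, all growth rates $\lambda$ have negative real part, apart from the simple zero due to translations. Let $G=4N(1+\eta N)$ and $G'=4N(1+\frac23\eta N)$. Let ${\cal B}$ be the set of points $(N,\omega,\gamma_n)$, with $N>0$ and $0\le\gamma_n\le1$, at which
\begin{align}
\omega&>\tfrac23N, \tag{Z}\\
4(\omega-N)(\omega-\tfrac23N)&<G', \tag{E}\\
\omega^2&<G, \tag{T}\\
4(\omega-\tfrac13N)^2&<G+G'. \tag{C}
\end{align}
The first three are the weak damping forms of the zig-zag, Eckhaus and TAM conditions of Ref.~\cite{zv}. (We rederive them below. In the preprint of that work the zig-zag inequality is printed with the opposite sense, and the Eckhaus formula has further terms.) The fourth is the cross-roll condition. For $\gamma_n<1/3$ we also define
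\be
\label{epsc}
\varepsilon_c=\frac{\sqrt{1+9\gamma_n^2}}{1-9\gamma_n^2}-1=\frac{27}{2}\gamma_n^2+O(\gamma_n^4),
\ee
the expansion being for small $\gamma_n$. Our results for rolls are the following.

(i) All rolls in a given compact subset of ${\cal B}$ are stable once $\gamma$ is small enough.

(ii) If at least one of the four inequalities is strictly reversed at each point of a compact set with $N>0$, all rolls in that set have a real positive growth rate once $\gamma$ is small enough.

(iii) For each small $\delta>0$ there is a $\delta'>0$ such that the following holds for $\gamma<\delta'$ and $\gamma_n\le\frac13-\delta$. Stable rolls exist at every $\varepsilon$ between $\delta\varepsilon_c$ and $(1-\delta)\varepsilon_c$, and every roll with $g\rho<\delta'$ and $\varepsilon>(1+\delta)\varepsilon_c$ is unstable. If instead $\gamma_n\ge\frac13$, stable rolls exist at any given $\varepsilon>0$ once $\gamma$ is small enough.

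We begin by reducing the stability problem to four dimensions. With $\psi=e^{i\theta}(\Psi+w)$, the linearized equation is
\be
\label{lin}
\partial_tw=-(\gamma+iH)w+\mu w^*+(i-\gamma_n)(2|\Psi|^2w+\Psi^2w^*).
\ee
Replacing $\Psi$ and $\mu$ by their leading terms changes this operator by $O(\alpha^4)$ in norm. After this replacement, and with $w=u+i\gamma_nv$, $\lambda=\gamma\eta\Lambda$ and $c=\frac43N\cos^2qx$, the eigenvalue problem is
\be
\label{uv}
\begin{split}
\Lambda u&=(N-3c)u+(H/g+\omega-N-c)v,\\
\eta\Lambda v&=-(H/g-\omega+N-3c)u-[2+\eta(N+c)]v .
\end{split}
\ee
The coefficients of Eq.~(\ref{lin}) have period $\pi/q$. We may therefore expand $u$ and $v$ in plane waves of wavevectors ${\bf K}+mq\hat{\bf x}$, with $m$ odd and $|K_x|\le q$. On these waves
\be
H=\tfrac34(m^2q^2-1)+g(s+m\kappa),\qquad s=\frac{3K^2}{4g},\qquad\kappa=\frac{3qK_x}{2g}.
\ee
For $|m|\ge3$ we have $|K_x+mq|\ge2q$, and hence $H\ge2$ for all ${\bf K}$. When $|\lambda|\le1$, the part of Eq.~(\ref{lin}) that acts on these modes has a uniformly bounded resolvent. Its coupling to the modes $m=\pm1$ is $O(\alpha^2)$, so that it can be eliminated exactly, with a further correction $O(\alpha^4)$.

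In the basis formed by the sum and the difference of the modes $m=\pm1$, $c$ becomes ${\rm diag}(N,N/3)$ and $H/g$ becomes $\omega+S$, with $S=s+\kappa\sigma_x$ ($\sigma_x$ and $\sigma_z$ denote Pauli matrices). The growth rates with $|\lambda|\le1$ are then exactly the zeros of ${\cal D}=\det(L+\Delta)$, where
\be
\label{L}
L=\begin{pmatrix}\Lambda+D_1&-P\\ M&\eta\Lambda+D_2\end{pmatrix},\qquad
\Delta=N^2\begin{pmatrix}O(\gamma)&O(g)\\ O(g)&O(g\gamma_n)\end{pmatrix},
\ee
and
\be
\begin{aligned}
D_1&={\rm diag}(2N,0), &\quad D_2&={\rm diag}(2+2\eta N,\,2+\tfrac43\eta N),\\
M&=S-{\rm diag}(2N,0), &\quad P&=S+2\omega-{\rm diag}(2N,\tfrac43N).
\end{aligned}
\ee
The bound on $\Delta$ is the $O(\alpha^4)$ correction written in the scaled variables, and it is uniform in $\lambda$ and ${\bf K}$. No expansion in ${\bf K}$ has been made.

We shall use three properties of ${\cal D}$. It is real for real $\lambda$, because the coefficients of the equations for $u$ and $v$ are real and even in $x$. It is analytic for complex $\Lambda$, $s$ and $\kappa$ of modulus at most one, and even in $\kappa$ by the symmetry $m\to-m$. Finally, it vanishes at $\Lambda=s=\kappa=0$, because $\partial_x\Psi$ is a neutral mode.

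Consider first $\chi=\det L$. Let $z=\kappa^2$, and let $l_j$ and $l_j'$ be the diagonal entries of $\Lambda+D_1$ and $\eta\Lambda+D_2$. Let also $p_1=P_{11}P_{22}$ and $p_2=M_{11}M_{22}$. Expansion of the determinant gives
$$
\chi=(l_1l_1'+P_{11}M_{11})(l_2l_2'+P_{22}M_{22})+z(l_1l_2'+l_2l_1'-p_1-p_2)+z^2 ,
$$
which can be rearranged as
\be
\label{chi}
\chi=(\eta\Lambda^2+d_1\Lambda+\beta_1+z)(\eta\Lambda^2+d_2\Lambda+\beta_2+z)-zW .
\ee
Here $d_1=2+4\eta N$, $d_2=2+\frac43\eta N$, and
\be
\label{beta}
\begin{gathered}
\beta_1=G-\omega^2+(s+\omega-2N)^2,\qquad \beta_2=s(s+2\omega-\tfrac43N),\\
W=4(s+\omega-N)(s+\omega-\tfrac53N)+G-G' .
\end{gathered}
\ee
At $\Lambda=0$ this reduces to
\be
\chi_0(s,z)=z^2-2hz+\beta_1\beta_2,\qquad 2h(s)=p_1+p_2-G' .
\ee
The minimum of $\chi_0$ over all real $z$ is attained at $z=h$. Since $\beta_1\beta_2=G\beta_2+p_1p_2$, it equals
\be
\label{Phi}
\Phi(s)=\beta_1\beta_2-h^2=G\beta_2-\tfrac14(p_1-p_2)^2+\tfrac12G'(p_1+p_2)-\tfrac14G'^2 .
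\ee
The difference $p_1-p_2$ is linear in $s$, with slope $4(\omega-\frac13N)$. Hence $\Phi$ is only a quadratic polynomial, and its leading coefficient is $G+G'-4(\omega-\frac13N)^2$. This is what allows all oblique perturbations to be treated at once.

Suppose that the parameters lie in ${\cal B}$. By (T) and (Z), $\beta_1>0$ for all $s$, and $\beta_2>0$ for $s>0$. Condition (E) states that $h(0)<0$, so the convex quadratic $h$ has a single positive zero $s_1$. For $0\le s\le s_1$ and $z\ge0$ we have $\chi_0\ge z^2+\beta_1\beta_2$. For $s>s_1$ we use $\chi_0\ge\Phi$. By (C) the function $\Phi$ is convex, and $\Phi(0)=-h(0)^2<0<\Phi(s_1)$, so $\Phi$ remains positive beyond $s_1$. Therefore $\chi_0>0$ for all $s,z\ge0$, except at $s=z=0$.

Oscillatory modes are excluded as follows. For $(s,z)\ne(0,0)$ all the coefficients of $\chi=\sum c_k\Lambda^k$ are positive if $\eta>0$. If $\eta=0$, $\chi$ is a quadratic with positive coefficients, and its roots have negative real part. If $\eta>0$, the same conclusion requires the Routh-Hurwitz quantity $c_1c_2c_3-c_1^2c_4-c_0c_3^2$ to be positive. This quantity is $\eta$ times
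\be
d_1d_2\left[\eta(\beta_1-\beta_2)^2+(d_1+d_2)(d_1\beta_2+d_2\beta_1)\right]+(d_1+d_2)^2z\,(d_1d_2+\eta W).
\ee
Now $W\ge-\frac49N^2$, while (Z) and (T) give
\be
\label{key}
\tfrac49N^2<G .
\ee
Thus $d_1d_2+\eta W\ge d_1d_2-\eta G>0$, as required. The case $s=z=0$ is read off from Eq.~(\ref{chi}). We conclude that in ${\cal B}$ the only zero of $\chi$ with $\re\Lambda\ge0$, $s\ge0$ and $\kappa$ real is $\Lambda=s=\kappa=0$.

Conversely, if one of the four inequalities is strictly reversed, then $\chi_0<0$ at some $s>0$, $z\ge0$. We show this for any $N\ge0$, $(N,\omega)\neq(0,0)$ and $G\ge G'\ge0$, regarding $G$ and $G'$ as independent.
\begin{itemize}
\item If (C) is reversed, take $s$ large and $z=h>0$. Then $\chi_0=\Phi<0$. In this case $|\kappa|\approx s$, so that a single sideband is resonant. It represents a second set of rolls at an angle to the first.
\item If (E) is reversed, take $z=h(0)>0$ and $s$ small.
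\item If (Z) is reversed, take $z=0$ and $s$ small. Then $\beta_2<0$, and $\beta_1(0)=G+4N(N-\omega)>0$ unless $N=G=0$. In that exceptional case (C) is reversed.
\item If (T) is reversed and $\frac23N\le\omega\le2N$, take $z=0$ and $s>0$ near $2N-\omega$, where $\beta_1<0<\beta_2$. If (T) is reversed and $\omega>2N$, then $4(\omega-N)(\omega-\frac23N)>\omega^2>G'$, and (E) is reversed too.
\end{itemize}

We next return to the full problem and prove (i). Here $\rho$ is bounded, so $\mu$ and $\Psi^2$ are $O(\gamma)$, and $\Delta=O(\gamma)$. We first rule out $|\lambda|>1$ with $\re\lambda\ge0$. Regard $w$ and $w^*$ as independent components $w$ and $\tilde w$ of the eigenfunction. The operator in Eq.~(\ref{lin}) is anti-Hermitian up to $O(\gamma)$, so $\re\lambda=O(\gamma)$ and $|\im\lambda|>0.9$. Suppose $\im\lambda>0.9$; in the other case $w$ and $\tilde w$ exchange roles. Since $H\ge-\frac34$, $\lambda+iH$ has a bounded inverse, and the equation for $w$ gives $\|w\|=O(\gamma)\|\tilde w\|$ in the mean square norm. The scalar product of the equation for $\tilde w$ with $\tilde w$ then gives $\re\lambda\le-\gamma+O(\gamma^2)$, a contradiction.

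If (i) were false, there would thus be a sequence of rolls with $\gamma\to0$, with parameters converging to a point of ${\cal B}$, and with $(L+\Delta)(u,v)=0$, $|u|^2+|v|^2=1$ and $\re\Lambda\ge0$. We pass to subsequences as needed, so that in particular $u$ and $v$ converge. There are three cases.

In the first case, $\Lambda$, $s$ and $\kappa$ stay bounded. Their limit is a zero of $\chi$, and so it is the origin. The function ${\cal D}$ is analytic in $(\Lambda,s,z)$, vanishes at the origin, and converges uniformly to $\chi$ on the unit polydisk. By Cauchy's estimates,
\be
{\cal D}=b_0\Lambda+b_1s+b_2z+O\big((|\Lambda|+s+z)^2\big)
\ee
uniformly along the sequence. The coefficients $b_0$, $b_1$ and $b_2$ tend to the positive numbers $d_2\beta_1(0)$, $(2\omega-\frac43N)\beta_1(0)$ and $-2h(0)$. For $\re\Lambda\ge0$, the modulus of the linear part is at least a constant times $|\Lambda|+s+z$. Hence $\Lambda=0$ and ${\bf K}=0$ far enough along the sequence, and this zero is simple. It is the translation mode, which is allowed.

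For the other two cases we take the scalar products of the two rows of Eq.~(\ref{L}) with $u$ and $v$, and add the first to the conjugate of the second:
\be
\label{energy}
\Lambda|u|^2+\eta\Lambda^*|v|^2+u^\dagger D_1u+v^\dagger D_2v=u^\dagger(P-M)v+o(1).
\ee
The matrix $P-M=2\omega-\frac23N+\frac23N\sigma_z$ does not depend on ${\bf K}$. The limiting vectors therefore satisfy
\be
\label{ineq}
u^\dagger D_1u+v^\dagger D_2v\le\re\,u^\dagger(P-M)v .
\ee
Since $D_2\ge2$, the limit of $u$ is not zero. It follows from Eq.~(\ref{energy}) that $\re\Lambda$ is bounded.

In the second case, $\Lambda$ is bounded but $(s,\kappa)$ is not. Then $Su$ and $Sv$ are bounded, while at least one eigenvalue $s\pm\kappa$ of $S$ diverges. The limits of $u$ and $v$ are therefore multiples of the same vector $(1,1)$ or $(1,-1)$. Inequality (\ref{ineq}) becomes
$$
N|u|^2+(2+\tfrac53\eta N)|v|^2\le2|\omega-\tfrac13N|\,|u|\,|v| .
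$$
This requires $(\omega-\frac13N)^2\ge N(2+\frac53\eta N)=(G+G')/4$, which contradicts (C).

In the third case, $|\im\Lambda|\to\infty$. The imaginary part of Eq.~(\ref{energy}) gives $|u|^2=\eta|v|^2$ in the limit, so the limit of $\eta$ is positive. The two rows of Eq.~(\ref{L}) combine into $(\gamma_n\Lambda\pm iS)(u\pm i\gamma_nv)=O(1)$. On each eigenvector of $\sigma_x$, at least one of the factors $\gamma_n\Lambda\pm iS$ diverges. In the limit, therefore, either $u=\pm i\gamma_nv$ or $u=\pm i\gamma_n\sigma_xv$. In the former case the right side of (\ref{ineq}) vanishes, which is impossible. In the latter, the left side is at least $2(1+\eta N)|v|^2$ and the right side is at most $\frac23\gamma_nN|v|^2$. Squaring and using (\ref{key}), we obtain $4(1+\eta N)^2<\eta G=4\eta N(1+\eta N)$, which is also impossible. This proves (i).

To prove (ii) and (iii), consider any sequence of rolls with $\gamma\to0$, $g\rho\to0$ and $\rho$ bounded away from zero. We allow $\rho\to\infty$. Along a subsequence, $(N,\omega,\sqrt G,\sqrt{G'})/\rho$ converges. Suppose that the limit strictly reverses one of the four inequalities. Then $\chi_0$, evaluated with the limiting parameters, is negative at some $s'>0$, $z=\kappa'^2$. Take $s=\rho s'$ and $\kappa=\rho\kappa'$. These values come from a real ${\bf K}$ provided that $g\kappa^2\le3q^2s$, which holds when $g\rho$ is small.

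Set $\Lambda=0$ and $d=1+\gamma_n\rho$. Multiply the first block row of $L+\Delta$ by $d/\rho^2$, the second block row by $1/\rho$, and the second block column by $\rho/d$. The entries of $L$ become bounded, those of $\Delta$ become $O(\gamma+g\rho)$, and the determinant is divided by $\rho^4$. Since $\chi_0$ is homogeneous of degree four in $(N,\omega,\sqrt G,\sqrt{G'},s,\kappa)$, we find ${\cal D}<0$ at $\lambda=0$ far enough along the sequence. On the other hand, in unscaled variables ${\cal D}$ is a positive multiple of the determinant of $\lambda+O(\gamma+g\rho)$, and so it is positive at $\lambda=1$. There is thus a real growth rate between $0$ and $1$. This proves (ii).

We now locate the largest value of $F$ compatible with the four inequalities, equality being allowed. For $\gamma_n<\frac13$, (Z) and (T) give $\frac49N^2\le4N(1+\eta N)$, or
\be
N\le N_c=\frac{9}{1-9\eta}.
\ee
We also have $|\omega-N|\le N_c/3$. For $\omega\le N$ this follows from (Z). For $\omega>N$ it follows from (E), since $4(\omega-N)^2\le G'\le G\le\frac49N_c^2$. Both bounds are attained at $N=N_c$, $\omega=\frac23N_c$, where the zig-zag and TAM boundaries meet. This point therefore maximizes $F$. At this point $1+\eta F=(1+9\eta)/(1-9\eta)^2$, which gives Eq.~(\ref{epsc}).

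Suppose that the instability claimed in (iii) failed. There would be a sequence of rolls with no positive growth rate, with $\gamma\to0$, $g\rho\to0$ and $\varepsilon>(1+\delta)\varepsilon_c$. By Eq.~(\ref{eps}), $\rho$ is bounded away from zero, so the normalized limit considered above satisfies the four inequalities, possibly with equality. If $\rho\to\infty$, this limit has $G=4\eta N^2$. Then $\frac49N^2\le\omega^2\le4\eta N^2$ forces $N=\omega=0$, contrary to the normalization. Hence $\rho$ is bounded, and Eq.~(\ref{eps}) contradicts the maximum of $F$ just found.

Finally, on the line $\omega=\frac23N$ conditions (E), (T) and (C) hold for $0<N<N_c$, and for all $N>0$ if $\gamma_n\ge\frac13$. Along this line $F$ increases from zero to its maximum, or without bound in the second case. Any compact segment of the line, shifted slightly toward larger $\omega$, lies in ${\cal B}$. Statement (i) and the continuity of $\varepsilon$ along the segment complete the proof of (iii).

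The diagram takes a simple form for $\gamma_n\ll1$. With $r=\omega/N$, the stable region is
\be
r>\tfrac23,\qquad \frac4N>\max\left\{r^2,\;2(r-\tfrac13)^2,\;4(r-1)(r-\tfrac23)\right\},
\ee
and $\varepsilon=\gamma_n^2[N+(\omega-N)^2/2]$. The side of small $q$ is bounded by the zig-zag instability. On the side of large $q$, the three terms in braces take over from one another at $r=(2+\sqrt2)/3$ and $r=(4+\sqrt5)/3$. This side is bounded by the Eckhaus instability for $\varepsilon<0.91\gamma_n^2$, by the cross-roll instability up to $3.18\gamma_n^2$, and by the TAM from there up to $13.5\gamma_n^2$.

The boundaries (E) and (T) cross at $r=(10\pm2\sqrt7)/9$. The crossing with the plus sign is unstable to cross-rolls. The crossing with the minus sign closes the region that is stable against both Eckhaus and TAM perturbations, which is the mechanism proposed in Ref.~\cite{zv}. It lies at $\varepsilon\approx38.9\gamma_n^2$, almost three times $\varepsilon_c$, and it is unstable to the zig-zag mode.

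At the threshold, $\beta_1$ vanishes at $s=2N-\omega=\frac43N_c$. The wavenumber $q_c$ of the last stable roll and the wavenumber $Q_c$ of its modulation are therefore, to leading order,
\be
q_c^2-1=\frac{8\gamma\gamma_n}{1-9\gamma_n^2},\qquad
Q_c=4\sqrt{\frac{\gamma\gamma_n}{1-9\gamma_n^2}} .
\ee
For $\gamma=0.1$ and $\gamma_n=0.05$ we obtain $\varepsilon_c=0.034$, and a modulation wavelength of $3.5$ critical wavelengths. The numerical solutions of Ref.~\cite{zv} at these parameters show stationary rolls at $\varepsilon=0.02$, and a modulation of about $3.2$ critical wavelengths at $\varepsilon=0.05$. Our threshold falls between these two runs, whereas the Eckhaus-TAM crossing lies near $0.1$. The comparison is only indicative, since we have not computed how small $\gamma$ must be for (i)--(iii) to hold.

We finally consider square patterns, for which a similar scenario was conjectured in Ref.~\cite{zv}. We replace the cubic term of Eq.~(\ref{model}) by
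\be
\sum\Gamma({\bf k}_1,{\bf k}_2,{\bf k}_3)\,\psi^*_{{\bf k}_1}\psi_{{\bf k}_2}\psi_{{\bf k}_3}\,e^{i({\bf k}_2+{\bf k}_3-{\bf k}_1)\cdot{\bf x}} .
\ee
The kernel $\Gamma=iT-\gamma_nR$, with $T$ and $R$ real, is assumed to be bounded, continuous, symmetric in its last two arguments, and invariant under rotations and reflections. For perpendicular unit vectors ${\bf k}$ and ${\bf k}'$, define
$$
\Gamma_1=\Gamma({\bf k},{\bf k},{\bf k}),\quad
\Gamma_2=2\Gamma(-{\bf k},-{\bf k},{\bf k}),\quad
\Gamma_3=2\Gamma({\bf k}',{\bf k}',{\bf k}),\quad
\Gamma_4=2\Gamma(-{\bf k},{\bf k}',-{\bf k}'),
$$
with $\Gamma_j=iT_j-\gamma_nR_j$. We assume $T_1>0$, $T_2\ge0$ and $R_0=R_1+R_2>0$. We fix $\gamma_n$, $\omega$ and $n=A^2/g>0$, and let $\gamma\to0$. The contraction argument used for rolls gives a square pattern $\Psi=2A(\cos qx+\cos qy)+O(A^3)$, with
\be
\label{musq}
\mu=\gamma+ig\omega-(\Gamma_1+\Gamma_2+2\Gamma_3+\Gamma_4)A^2+o(\gamma).
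\ee

Take ${\bf K}=Q\hat{\bf y}$ with $s=3Q^2/4g>0$ fixed, and $\lambda=O(\gamma)$. The modes ${\bf K}\pm q\hat{\bf y}$ have $|H|$ of order $\sqrt\gamma$, and all other modes except ${\bf K}\pm q\hat{\bf x}$ have $|H|$ bounded away from zero. Since the couplings are $O(\gamma)$, eliminating these modes produces corrections $O(\gamma^{3/2})$. The perpendicular wave then only renormalizes the damping, the detuning and the pump, as in the theory of parametric spin waves \cite{zls}. Up to $o(\gamma)$, the amplitudes of the even ($j=1$) and odd ($j=2$) combinations of ${\bf K}\pm q\hat{\bf x}$ obey $\dot w=X_jw+Y_jw^*$, with
\be
\begin{aligned}
Y_1&=\gamma+ig\omega-2\Gamma_3A^2, &\quad X_1&=-Y_1-igs+2(\Gamma_1+\Gamma_2)A^2,\\
Y_2&=Y_1-2\Gamma_1A^2, &\quad X_2&=-Y_2-igs .
\end{aligned}
\ee
The determinants $|X_j|^2-|Y_j|^2$ equal $g^2\beta_j$, where now
\be
\beta_1=G-\omega'^2+(s+\omega'-2N)^2,\qquad \beta_2=s(s+2\omega'-4T_1n),
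\ee
with $\omega'=\omega-2T_3n$, $N=(T_1+T_2)n$ and $G=4R_0n[1+\eta(R_0+2R_3)n]$. A negative $\beta_j$ gives a positive growth rate of order $\gamma$. By Rouch\'e's theorem, the instability survives the $o(\gamma)$ corrections.

The square is therefore unstable for all small $\gamma$ unless $\beta_1\ge0$ and $\beta_2\ge0$ for all $s>0$. Letting $s\to0$, these conditions require
\be
\label{sq1}
2T_1n\le\omega'\le N+\frac{G}{4N}.
\ee
If $\omega'\le2N$, they also require $G\ge\omega'^2\ge4T_1^2n^2$. If $\omega'>2N$, (\ref{sq1}) gives $G\ge4N^2\ge4T_1^2n^2$. In either case,
\be
\label{sq2}
A^2\le\frac{\gamma\gamma_nR_0}{T_1^2-\gamma_n^2R_0(R_0+2R_3)},
\ee
provided that the denominator is positive. For small $\gamma_n$, (\ref{sq1}) and (\ref{sq2}) confine $n$ and $\omega$ to a bounded set independent of $\gamma_n$. By Eq.~(\ref{musq}), the limiting value of $\varepsilon$ on this set is $O(\gamma_n^2)$. The zig-zag and TAM instabilities thus impose a finite threshold on squares as well, whatever their wavenumber. We have not shown that this bound is attained, since perturbations that involve both waves may act earlier.

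\end{document}
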